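\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\def\eps{\varepsilon}
\def\le{\leqslant}\def\ge{\geqslant}
\def\d{\,{\rm d}}
\def\bR{\mathbb R}\def\bx{\mathbf x}\def\bv{\mathbf v}
\def\bmu{{\boldsymbol\mu}}\def\balp{{\boldsymbol\alpha}}
\def\cC{\mathcal C}\def\cG{\mathcal G}\def\cU{\mathcal U}\def\cX{\mathcal X}

\begin{document}
\title{Waring's problem with almost all shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k$ be large. We prove that, for almost every $\bmu\in\bR^{k+2}$, the gaps between the values of $(x_1-\mu_1)^k+\dots+(x_{k+2}-\mu_{k+2})^k$ at integers $x_i>\mu_i$ tend to zero. This remains true when the $x_i$ are primes. At least $k+1$ variables are necessary, whatever the shifts. For every $k\ge2$ and almost all shifts, we also obtain the expected asymptotic formula, at every large target, with $k+3\lceil\log_2k\rceil+7$ variables.
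\end{abstract}
\maketitle

\section{Introduction}

The central conjecture in Waring's problem is that $k+1$ summands suffice when there is no congruence obstruction. Chow \cite{Cho} introduced a real version of the problem in which such obstructions disappear. Given shifts $\mu_1,\dots,\mu_s\in\bR$, a tolerance $\eta>0$ and a large real number $\tau$, one seeks integers $x_i>\mu_i$ with
\begin{equation}\label{main}
|(x_1-\mu_1)^k+\dots+(x_s-\mu_s)^k-\tau|<\eta.
\end{equation}
He showed that $4k\log k+O(k)$ variables suffice whenever $\mu_1$ is irrational. We determine the true number of variables to within one, for large $k$ and almost all shifts in the sense of Lebesgue measure.

\begin{defn}
For $k\ge2$, let $s^*(k)$ be the least $s$ for which almost every $\bmu\in\bR^s$ has the following property. For each $\eta>0$, the inequality \eqref{main} is soluble in integers $x_i>\mu_i$ for all sufficiently large $\tau$.
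\end{defn}

Only $O(\tau^{s/k})$ of the sums in \eqref{main} lie below $\tau$. Hence no shift has this property when $s\le k$.

\begin{thm}\label{solve}
For all sufficiently large $k$ we have
\[ k+1\le s^*(k)\le k+2. \]
Moreover, for almost every $\bmu\in\bR^{k+2}$ and every $\eta>0$, the inequality \eqref{main} with $s=k+2$ is soluble in primes for all sufficiently large $\tau$.
\end{thm}

With logarithmically many further variables we can count the solutions, in every degree. Write $N(\tau)$ for the number of solutions of \eqref{main} in integers $x_i>\mu_i$.

\begin{thm}\label{count}
Let $k\ge2$ and $s\ge k+3\lceil\log_2k\rceil+7$. For almost every $\bmu\in\bR^s$ and every $\eta>0$,
\[ N(\tau)\sim2\eta\,\Gamma(1+1/k)^s\Gamma(s/k)^{-1}\tau^{s/k-1}\qquad(\tau\to\infty). \]
\end{thm}

Neither theorem has an exceptional set of large targets $\tau$. Together they show that $s^*(k)-k$ is bounded. The following table compares them with the results of Chow \cite{Cho} and Biggs \cite{Big}.
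\[
\begin{array}{|l|c|c|}\hline
 & \text{solubility ($k$ large)} & \text{asymptotic formula}\\ \hline
\mu_1\text{ irrational} & 4k\log k+O(k) & k^2+(3k-1)/4\\ \hline
\text{almost all }\bmu & k+2 & k+3\lceil\log_2k\rceil+7\\ \hline
\end{array}
\]
We do not improve the first row, since our arguments identify no particular shift. Nor do we decide between $k+1$ and $k+2$. The threshold for $k$ in Theorem \ref{solve} is effective but very large.

For Waring's problem itself, Chow and Dietmann \cite{CD} recently proved that $O(k)$ summands suffice, and Davidson \cite{Dav} gave the bound $6.873k$. These proofs extract common factors from the variables, which the shifts prevent. For prime variables, Kumchev and Wooley \cite{KW} need $(4+o(1))k\log k$ summands. In the metric theory, Br\"udern and Dietmann \cite{BD} treated $|\lambda_1x_1^k+\dots+\lambda_sx_s^k|<\eta$ for almost all coefficients when $s>2k$, and Sun, Wang and Zhao \cite{SWZ} reached $s\ge k+1$. There the target is fixed at zero. Averaging over translates of a lattice goes back to Kendall \cite{Ken}, and Ghosh, Kelmer and Yu \cite{GKY} studied generic shifts of indefinite quadratic forms.

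The difficulty here is that one shift must serve all targets. If the variables have size $P$, there are about $P^k$ targets. A variance estimate bounds the probability of missing one of them by about $P^{k-s}$, and so requires $s>2k$. The Davenport--Heilbronn method, as used in \cite{Cho,Fre}, meets the same barrier even if the Weyl sums exhibit square root cancellation.

We pass this barrier by two devices. The first is that a new variable, with its own shift, essentially squares the density of an exceptional set. This resembles Hoffmann-J\o rgensen's inequality \cite{HJ} and Bourgain's recursion for Besicovitch sets of planes \cite{Bou}, and it leads to Theorem \ref{count}. The second is geometric. For fixed $\tau$, each $\bx$ solves \eqref{main} for the shifts in a thin neighbourhood of a hypersurface. Transversal hypersurfaces behave like independent events. (Compare VanderKam's work \cite{Van} on higher correlations for generic quadratic forms.) By bounding the non-transversal configurations, we obtain truncated moments of order about $0.96k$. These show that the set of targets missed by $k+1$ variables is sparse in every fairly long interval, apart from a very small portion. One more variable then disposes of both parts.

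In \S\ref{prelim} we collect some elementary estimates, and in \S\ref{AF} we prove Theorem \ref{count}. The moment estimate is established in \S\ref{trans} and applied in \S\ref{last} to prove Theorem \ref{solve}.

Throughout, $P$ is a large power of $2$, and $\eps$ is a small positive number that may change from line to line. We write $|E|$ for the measure of $E$, and $e(z)=e^{2\pi iz}$. Each shift ranges over a fixed compact interval $\cU$ with integer endpoints. Implied constants may depend on $k,s,\eta,\eps,\cU$ and on fixed weight functions, but \emph{a term $O(1)$ in an exponent is bounded absolutely}. A statement holds \emph{typically} if the shifts for which it fails have measure $O(P^{-\delta})$ for some $\delta>0$. By the Borel--Cantelli lemma, it then holds for almost every shift and all large $P$. By Markov's inequality, a bound for the mean of a non-negative quantity holds typically after multiplication by $P^\eps$. Any fixed power of $\log P$ such bounds may be imposed at once.

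\section{Preliminaries}\label{prelim}

We begin with the squaring device. Given $E\subset\bR$, a large number $X$ and a shift $\nu$, let $E^{(1)}$ be the set of $\tau$ such that $\tau-(x-\nu)^k\in E$ for at least one integer $x\in(X/2,X]$. Let $E^{(2)}$ be the set of $\tau$ for which there are at least two such $x$.

\begin{lemma}\label{square}
We have $|E^{(1)}|\le X|E|$ and $\int_\cU|E^{(2)}|\d\nu\ll X^{2-k+\eps}|E|^2$.
\end{lemma}

\begin{proof}
The first bound is clear. Put $D_h(\xi)=(\xi+h)^k-\xi^k$. Writing the two integers as $x$ and $x+h$, and setting $\xi=x-\nu$, we find that
\[ \int_\cU|E^{(2)}|\d\nu\ll\sum_{1\le h\le X}\int_{X/4}^{2X}|E\cap(E+D_h(\xi))|\d\xi. \]
Now use $D_h'(\xi)\gg hX^{k-2}$ and $\int_\bR|E\cap(E+z)|\d z=|E|^2$.
\end{proof}

\begin{lemma}\label{meansq}
If $X\ge1$ is a power of $2$ and $\alpha\ne0$, then
\[ \int_0^1\Bigl|\sum_{X/2<x\le X}e(\alpha(x-\nu)^k)\Bigr|^2\d\nu\ll X^\eps(X+|\alpha|^{-2/k}). \]
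\end{lemma}

\begin{proof}
We may suppose that $X\ge4$. The pairs with difference $h>0$ contribute
\[ \int_{X/2}^{X-h}e(\alpha D_h(\xi))\d\xi\ll(|\alpha|hX^{k-2})^{-1}. \]
The off-diagonal terms therefore total $O(X^\eps\min(X^2,X^{2-k}/|\alpha|))$, and this minimum is at most $|\alpha|^{-2/k}$.
\end{proof}

In the next three lemmas it matters that $c$ and $m$ do not depend on the degree.

\begin{lemma}\label{vdc}
For each $d\in\mathbb N$ there is $c=c(d)>0$ with the following property. Let $0<T\le M^d$, and let $\phi$ be a smooth real function on an interval $J\subset[M,4M]$, with $|\phi^{(q)}|\asymp TM^{-q}$ for $1\le q\le d+2$. Then
\[ \sum_{x\in J}e(\phi(x))\ll M\bigl((1+T)^{-1}+M^{-c}\bigr). \]
\end{lemma}

\begin{proof}
If $T\le M^{1/2}$, use the Kusmin--Landau inequality or the trivial bound. Otherwise choose $q\ge2$ so that $\Lambda=TM^{-q}$ lies in $[M^{-3/2},M^{-1/2}]$. With $R=2^{q-1}$, van der Corput's estimate \cite[Theorem 5.13]{Tit} bounds the sum by $O(M\Lambda^{1/(2R-2)}+M^{1-2/R}\Lambda^{-1/(2R-2)})$. This is $O(M^{1-c})$.
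\end{proof}

\begin{lemma}\label{shallow}
For each $d\in\mathbb N$ there is $m=m(d)\ge3$ with the following property. Let $\kappa\ge2d+2$ be a fixed integer, and suppose that $1\le|\beta_l|\le P^d$ and $\nu_l\ll1$ for $l\le m$. Then the proportion of integer vectors in $(P/4,P]^m$ for which
\[ \sum_{l\le m}\beta_l\Bigl(\frac{x_l-\nu_l}{2P}\Bigr)^\kappa \]
lies in a given interval of length $\delta\ge P^{-d}$ is $O(\delta)$.
\end{lemma}

\begin{proof}
We may take $\delta=P^{-d}$. Majorise the interval by a Fej\'er kernel and apply Lemma \ref{vdc} with $c=c(2d)$. The proportion is
\[ \ll\delta\int_{|\alpha|\le1/\delta}\bigl((1+|\alpha|)^{-1}+P^{-c}\bigr)^m\d\alpha\ll\delta, \]
provided that $cm\ge d$.
\end{proof}

\begin{lemma}\label{primes}
Let $k\ge13$, let $f(\alpha,\nu)=\sum_{P/4<p\le P}e(\alpha(p-\nu)^k)$ with $p$ prime, and put $T=|\alpha|P^k$. There is an absolute constant $c>0$ such that
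\[ f(\alpha,\nu)\ll P^{1+\eps}\bigl((1+T)^{-1/2}+P^{-c}\bigr)\qquad(T\le P^2,\ \nu\in\cU). \]
If $T>P^2$, then $\int_\cU|f(\alpha,\nu)|^2\d\nu\ll P^{1+\eps}$.
\end{lemma}

\begin{proof}
Partial summation and Vaughan's identity, with both parameters $P^{1/5}$, reduce the first claim to two types of sum of $e(\alpha(xy-\nu)^k)$. Here $x\asymp M$, $y\asymp Y$ and $MY\asymp P$, and the coefficients are $O(P^\eps)$. In the first type, $x$ is unweighted and $M\gg P^{3/5}$, so Lemma \ref{vdc} applies directly. In the second, $M,Y\gg P^{1/5}$. Cauchy's inequality in $x$ and Lemma \ref{vdc}, with $d=11$, bound the square of the sum by
\[ \ll P^\eps M^2\sum_{y,y'\asymp Y}\bigl((1+T|y-y'|/Y)^{-1}+M^{-c(11)}\bigr), \]
which suffices. For the second claim, a pair $p\ne p'$ contributes $O((|\alpha||p-p'|P^{k-2})^{-1})$ to the integral, by the first derivative test.
\end{proof}

\section{An asymptotic formula}\label{AF}

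Here we prove Theorem \ref{count}. By periodicity we may take $\cU=[0,1]$ and $x_i\ge1$. Fix a smooth, compactly supported function $w\ge0$. We show that typically, uniformly for $(P/4)^k\le\tau\le(P/2)^k$,
\begin{equation}\label{goal}
\sum_{1\le x_1,\dots,x_s\le P}w\Bigl(\sum_{i\le s}(x_i-\mu_i)^k-\tau\Bigr)
=\widehat w(0)\frac{\Gamma(1+1/k)^s}{\Gamma(s/k)}\tau^{s/k-1}+o(P^{s-k}).
\end{equation}
The theorem follows on approximating intervals from above and below by a countable family of such functions.

Put $\ell=\lceil\log_2k\rceil$, $n=k+4$ and $t=s-n$, so that $t\ge3\ell+3$. Divide the range of summation into $O((\log P)^s)$ boxes $P_i/2<x_i\le P_i$, where each $P_i\ge1$ is a power of $2$. A box contributes
\begin{equation}\label{box}
\int_\bR f_1(\alpha)\cdots f_s(\alpha)\widehat w(\alpha)e(-\alpha\tau)\d\alpha,
\qquad f_i(\alpha)=\sum_{P_i/2<x\le P_i}e(\alpha(x-\mu_i)^k).
\end{equation}

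Consider first the major arc $|\alpha|\le P^{1/4-k}$, summed over all boxes. Each complete sum equals $\int_0^Pe(\alpha\xi^k)\d\xi+O(P^{1/4})$ there, and this integral is $O(|\alpha|^{-1/k})$. The major arc therefore gives
\[ \int_{[0,P]^s}w(\xi_1^k+\dots+\xi_s^k-\tau)\d\boldsymbol\xi+o(P^{s-k}). \]
By Dirichlet's integral, this is the right side of \eqref{goal}. It remains to show that the rest of \eqref{box} is typically $O(P^{s-k-1/(2k)})$, uniformly over the boxes.

Relabel so that $P_1\le\dots\le P_s$, and put $X=P_{n+1}$. If $X<P^{1/s}$, then the box has at most $X^{n+1}P^{t-1}\le P^{s-k-4}$ points, and the trivial bound suffices. Assume henceforth that $X\ge P^{1/s}$. We need a crude upper bound that holds at every target.

\begin{lemma}\label{cap}
Fix $A\ge1$. Typically, for every $\tau\in\bR$, the inequality
\[ \Bigl|\sum_{i<k}(x_i-\mu_i)^k-\tau\Bigr|\le A \]
has $O(X^{2\ell+1})$ solutions with $P_i/2<x_i\le P_i$.
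\end{lemma}

\begin{proof}
Let $Y=X^{2^{-a}}$ with $0\le a<\ell$, and let $i_0<i\le i_1$ be the indices $i<k$ for which $Y^{1/2}<P_i\le Y$. For $i_0\le i\le i_1$, let $r_i(\tau)$ count the vectors $(x_{i_0+1},\dots,x_i)$ that extend, by some choice of $x_1,\dots,x_{i_0}$, to a solution of
\[ \Bigl|\sum_{h\le i}(x_h-\mu_h)^k-\tau\Bigr|\le A+1. \]
Then $r_{i_0}\le1$ and $r_i(\tau)=\sum_{x_i}r_{i-1}(\tau-(x_i-\mu_i)^k)$. Put $E_{i,0}=\{r_i>0\}$, and $E_{i,v}=\{r_i>2^iY^{v-1}\}$ for $1\le v\le\ell+1$. The sum over $x_i$ has at most $Y$ terms, so
\[ E_{i,v}\subset E_{i-1,v}^{(1)}\cup E_{i-1,v-1}^{(2)}\qquad(v\ge1), \]
where the sets on the right are formed with $P_i$ and $\mu_i$. We claim that typically
\[ |E_{i,v}|\ll P^\eps P_1\cdots P_i\,Y^{-(2^v-1)/2}. \]
This is trivial if $v=0$ or $i=i_0$. The sets $E_{i-1,v}$ do not depend on $\mu_i$, and $P_1\cdots P_{i-1}P_i^{1-k}\le P_i^{-1}\le Y^{-1/2}$. Hence the claim follows by induction from Lemma \ref{square}.

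In particular $|E_{i_1,\ell+1}|\ll P^\eps Y^{-1/2}=o(1)$. A vector counted at $\tau$ with tolerance $A$ is counted throughout $[\tau-1,\tau+1]$ with tolerance $A+1$. So with tolerance $A$ this group of variables has $O(Y^\ell)$ possibilities, for every target. Apply this for $a=0,1,\dots,\ell-1$ in turn. The remaining variables are at most $X^{1/k}$, and have at most $X$ possibilities altogether.
\end{proof}

Put $B=X^{-k/2}$. Let $\chi:\bR\to[0,1]$ be smooth, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Lemma \ref{meansq} shows that typically
\[ \int_{P^{1/4-k}<|\alpha|\le2B}|f_1\cdots f_s|\d\alpha\ll P^{t+\eps}\int_{P^{1/4-k}}^\infty\alpha^{-n/k}\d\alpha\ll P^{s-k-1/k+\eps}. \]
We are left with the part of \eqref{box} weighted by $1-\chi(\alpha/B)$, which we call $R(\tau)$. Define
\[ g(\tau)=\int_\bR f_1(\alpha)\cdots f_n(\alpha)(1-\chi(\alpha/B))\widehat w(\alpha)e(-\alpha\tau)\d\alpha, \]
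\[ G_0(\tau)=\sup_{|\tau'-\tau|\le1}|g(\tau')|,\qquad
G_i(\tau)=\frac1{P_{n+i}}\sum_{x_{n+i}}G_{i-1}\bigl(\tau-(x_{n+i}-\mu_{n+i})^k\bigr). \]
Then
\begin{equation}\label{RG}
|R(\tau)|\le P^tG_t(\tau')\qquad(|\tau'-\tau|\le1).
\end{equation}
The function $g$ is the weighted count for the first $n$ variables, minus its convolution with a kernel of bounded $L^1$ norm. Lemma \ref{cap} thus gives the first of the typical bounds
\begin{equation}\label{two}
\sup G_0\ll X^{2\ell+6},\qquad\int_\bR G_0^2\ll\int_\bR(|g|^2+|g'|^2)\ll P^\eps X^{k+4}.
\end{equation}
The second follows from Plancherel's theorem and Lemma \ref{meansq}.

\begin{lemma}\label{tail}
Let $i$ and $a$ be integers with $0\le i\le t$ and $0\le a\le a_0=2\ell+3$, and let $u\ge2^iX^{7/2+a}$. Then typically
\[ |\{G_i>u\}|\ll P^\eps\,\frac{X^{7/2}}u\,X^{k-2-2^{i+a-a_0}}. \]
\end{lemma}

\begin{proof}
If $a=a_0$ then the set is empty, since $G_i\le\sup G_0$. If $i=0$, use the second bound in \eqref{two}. Otherwise, the sum defining $G_i$ has $P_{n+i}/2$ terms, so
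\[ \{G_i>u\}\subset\{G_{i-1}>u\}^{(2)}\cup\{G_{i-1}>uP_{n+i}/2\}^{(1)}. \]
Apply Lemma \ref{square}, recalling that $P_{n+i}\ge X$. The inductive hypothesis for $(i-1,a)$ deals with the first set, and that for $(i-1,a+1)$ deals with the second. Only boundedly many thresholds occur in the induction.
\end{proof}

Take $i=t$, $a=0$ and $u=2^tX^{7/2}$. As $2^{t-a_0}\ge k$, the set $\{G_t>u\}$ typically has measure $o(1)$. By \eqref{RG}, we then have $R(\tau)\ll P^{t+7/2}=P^{s-k-1/2}$ for every $\tau$. This proves \eqref{goal}, and hence Theorem \ref{count}.

\section{Transversality}\label{trans}

From now on $k$ is large, and we redefine $n$ and $t$. Put
\[ n=k+1,\qquad t=\lfloor0.24k\rfloor,\qquad j=4t,\qquad j'=\lfloor0.98k\rfloor, \]
\[ d=20000,\qquad m=m(d+1),\qquad\theta=P^{-d^2},\qquad K=P^{60}, \]
with $m(\cdot)$ as in Lemma \ref{shallow}. Thus $d$ and $m$ are absolute constants. Let $\cX$ be the set of vectors of primes in $(P/4,P]^n$, and let $U=(\cU+[-1,1])^n$. For $\bx\in\cX$ and $\bmu\in U$, put
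\[ F(\bx)=\sum_{i\le n}(x_i-\mu_i)^k,\qquad u_i=\frac{x_i-\mu_i}{2P},\qquad\bv(\bx)=(u_1^{k-1},\dots,u_n^{k-1}). \]
The gradient of $F(\bx)$ with respect to $\bmu$ is $-k(2P)^{k-1}\bv(\bx)$.

An \emph{$r$-tuple} will mean a sequence $T=(\bx_1,\dots,\bx_r)$ of distinct points of $\cX$, with $r\le j'$. Let $V$ be the matrix with rows $\bv_l=\bv(\bx_l)$. Its singular values satisfy $1\ge\sigma_1\ge\dots\ge\sigma_r$. Their product $\Delta(T)$ is the volume spanned by the rows, and it does not increase when a point is appended to $T$. The empty tuple has $\Delta=1$. All of these quantities depend on $\bmu$.

\begin{defn}
A tuple $T$ is \emph{transversal} if $\Delta(T)\ge\theta$. It is a \emph{knot} if $1\le r\le m$ and $\sigma_r\le P^{-8}$. It is \emph{critical} if $(\bx_1,\dots,\bx_{r-1})$ is transversal, and either $\Delta(T)<2\theta$ or $T$ contains a knot.
\end{defn}

We call $\omega:\bR\to[0,\infty)$ a \emph{$(Y,\lambda)$-weight} if $\omega\ll1$, if $\omega$ is supported in an interval of length $O(Y)$, and if $\|\omega\|_1\ll\lambda/P$. We always assume that
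\[ Y\le P^{2k/3},\qquad P\le\lambda\le P^2. \]
The weight of a tuple is $\prod_l\omega(F(\bx_l))$. We use the following functions of $\bmu$:
\begin{itemize}
\item $S=\sum_{\bx\in\cX}\omega(F(\bx))$;
\item $Z_r$ and $C_r$, the total weights of the transversal and of the critical $r$-tuples;
\item $\Xi$, the total weight of the knots;
\item $C^*$, the total weight of the critical tuples that contain no knot.
\end{itemize}

Let $\cC\subset U$ be a cube of side $\rho$, and let $\phi_1,\dots,\phi_r\ge0$ be integrable. For each $r$-tuple $T$ we have
\begin{equation}\label{vol}
\int_{\{\bmu\in\cC:\ \Delta(T)\ge\theta\}}\prod_{l\le r}\phi_l(F(\bx_l))\d\bmu\ll\theta^{-1}\rho^{n-r}P^{(1-k)r}\prod_{l\le r}\|\phi_l\|_1.
\end{equation}
Indeed, at each point some $r\times r$ minor of $V$ has modulus $\gg\theta$. On the set where a given minor does so, replace the corresponding $r$ shifts by the variables $F(\bx_l)$. By B\'ezout's theorem this map has at most $k^r$ non-singular preimages of any point, and \eqref{vol} follows.

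Only $O(P^k)$ points $\bx$ have $F(\bx)$ in a given interval of length $O(Y)$ for some $\bmu\in U$. Hence, if the $\phi_l$ are supported in such an interval, then
\begin{equation}\label{volsum}
\int_U\sum_{T\text{ transversal}}\ \prod_{l\le r}\phi_l(F(\bx_l))\d\bmu\ll\theta^{-1}P^r\prod_{l\le r}\|\phi_l\|_1.
\end{equation}
In particular $\int_UZ_r\ll\theta^{-1}\lambda^r$. Critical tuples are much rarer than this.

\begin{lemma}\label{critical}
For $1\le r\le j'$ we have $\int_UC_r\ll\lambda^rP^{O(1)-k}$. Further, $\int_UC^*\ll P^{-200k}$.
\end{lemma}

\begin{proof}
Divide $U$ into cubes $\cC$ of side $\rho=P^{-d}$. Regard $T$ as an $r\times n$ matrix, and call its last $n-m$ columns its \emph{tail}. Probabilities will refer to a tail whose entries are independent uniform integers in $(P/4,P]$.

Suppose that some property of $(T,\bmu)$, for $\bmu\in\cC$, confines the tail to a set of probability $p(\cC)$. Let $\bar p$ be the mean of $p(\cC)$ over the cubes. If $T$ has positive weight somewhere in $\cC$, then at the centre of $\cC$ each $F(\bx_l)$ lies in a fixed interval of length $O(\rho P^{k-1})$. Given the tail, Lemma \ref{shallow} shows that this leaves a proportion $O((\rho/P)^r)$ of the choices for the first $m$ columns. Apply \eqref{vol} to the first $r-1$ points, and bound the last weight trivially. The critical $r$-tuples with the given property then contribute
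\begin{equation}\label{pbar}
\ll\bar p\,\rho^{-n}P^{nr}(\rho/P)^r\cdot\theta^{-1}\rho^{n-r+1}(\lambda P^{-k})^{r-1}\le\bar p\,\theta^{-1}\lambda^rP^k
\end{equation}
to the integral. We distinguish three cases.

\smallskip
\emph{Case 1: $T$ contains a knot.} There are $O_k(1)$ choices for its position. Some real vector $\balp$, supported on the knot and with $\max|\alpha_l|=1$, satisfies $|\sum_l\alpha_l\bv_l|\ll P^{-8}$.

We claim that three of the $|\alpha_l|$ are $\gg1/P$. Suppose that $\bx\ne\bx'$ have positive weight and that $\delta=|\bv(\bx)-\beta\bv(\bx')|$ is small. Then $\beta\asymp1$ and $u_i=\beta^{1/(k-1)}u_i'+O(\delta)$. Since $\sum u_i^k-\sum u_i'^k\ll P^{-k/3}$, it follows that $\beta-1\ll\delta+P^{-k/3}$, and so $u_i-u_i'\ll\delta+P^{-k/3}$ for all $i$. Thus $\delta\gg1/P$. Applying this to the two largest terms of the relation proves the claim. Label three such coefficients $\alpha_1,\alpha_2,\alpha_3$.

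Round $\balp$ to a grid of mesh $P^{-8}$, which leaves $O(P^{8m})$ possibilities. Throughout $\cC$, each column $i$ of the tail satisfies
\begin{equation}\label{Qsmall}
Q:=\sum_l\alpha_lu_{li}^{k-1}\ll P^{-8}.
\end{equation}
We show that \eqref{Qsmall} has probability $O(P^{-2})$ when both the column and $\mu_i$ are chosen at random. Put $R=\sum_l\alpha_lu_{li}^{k-2}$, so that $\partial Q/\partial\mu_i=-(k-1)R/(2P)$. For a fixed column, the $\mu_i$ satisfying \eqref{Qsmall} and $|R|>P^{-4}$ have measure $O(P^{-3})$.

Now suppose that $|R|\le P^{-4}$. Fix $\mu_i$ and all entries of the column except those in rows $1,2,3$. It suffices to show that these three entries have $O(P)$ possibilities. This is clear if they are equal. Otherwise we may suppose that $x_{1i}<x_{2i}$, and fix $x_{3i}$. Let $(y,z)$ and $(y',z')$ be two possible values of $(u_{1i},u_{2i})$. Put
\[ a=\alpha_1(y^{k-2}-y'^{k-2}),\qquad b=\alpha_2(z^{k-2}-z'^{k-2}), \]
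\[ M(y,y')=\frac{k-1}{k-2}\int_0^1\bigl(\xi y^{k-2}+(1-\xi)y'^{k-2}\bigr)^{1/(k-2)}\d\xi. \]
As $y^{k-1}-y'^{k-1}=(y^{k-2}-y'^{k-2})M(y,y')$, we have
\[ a+b\ll P^{-4},\qquad aM(y,y')+bM(z,z')\ll P^{-8}. \]
Both partial derivatives of $M$ are positive and $\gg1$, so $M(z,z')-M(y,y')\gg1/P$. Hence $a,b\ll P^{-3}$. But each of $|a|,|b|$ is either zero or $\gg P^{-2}$. Thus $(y,z)=(y',z')$, as required.

The columns and their shifts are independent, so $\bar p\ll P^{8m-2(n-m)}$. By \eqref{pbar}, this case contributes $O(\lambda^rP^{O(1)-k})$.

\smallskip
\emph{Case 2: $T$ contains no knot, and $\sigma_r\le P^{-d}$.} There is $\balp$ with $\max|\alpha_l|=1$ and $|\sum_l\alpha_l\bv_l|\ll P^{-d}$. At least $m$ of the $|\alpha_l|$ exceed $P^{-9}$, since otherwise the corresponding points would form a knot. Round $\balp$ to a grid of mesh $P^{-d}$, and move $\bmu$ to the centre of $\cC$. The relation persists. Multiplying it by $2P^9$ and applying Lemma \ref{shallow}, we see that each column satisfies it with probability $O(P^{9-d})$. Therefore
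\[ p(\cC)\ll P^{dr-(d-9)(n-m)}\ll P^{-300k}. \]

\smallskip
\emph{Case 3: $\sigma_r>P^{-d}$ and $\Delta(T)<2\theta$.} Here
\[ \prod_l\max(\sigma_l,1/P)\le\Delta(T)^{1/d}\ll P^{-d}. \]
Let $V'$ consist of the last $n-m$ columns of $V$, evaluated at the centre of $\cC$. Its singular values are at most $\sigma_l+O(1/P)$. Let $\delta_l$ be the larger of $1/P$ and the distance from row $l$ of $V'$ to the span of the earlier rows. The rows of the augmented matrix $(V'\ \ P^{-1}I_r)$ span a volume of at least $\delta_1\cdots\delta_r$, so
\[ \delta_1\cdots\delta_r\le\det(V'V'^{\mathsf T}+P^{-2}I_r)^{1/2}\ll P^{-d}. \]
A subspace of dimension $q$ is the graph, over some $q$ coordinates, of a linear map with entries bounded by $1$. Thus, given the earlier rows, the probability that $\delta_l\le\delta$ is $O(\delta^{n-m-r})$ for $1/P\le\delta\le1$. Summing over dyadic values of the $\delta_l$ gives
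\[ p(\cC)\ll P^{\eps-d(n-m-r)}\ll P^{-300k}. \]

By \eqref{pbar}, Cases 2 and 3 contribute $O(P^{-200k})$. They cover all of the tuples counted by $C^*$.
\end{proof}

We shall compute moments on the set
\[ \cG(\omega)=\{\bmu\in U:\ S\le K,\ \ \Xi\le1,\ \ C^*\le K^{-j}\}, \]
which shrinks when $\omega$ increases. Fix a smooth function $W\ge0$, supported in the interior of $U$ and equal to $1$ on $\cU^n$.

\begin{prop}\label{moment}
Let $\omega=\omega_1+\omega_2$ be a $(Y,\lambda)$-weight, with $\omega_1,\omega_2\ge0$, and put $\cG=\cG(\omega_1)\cap\cG(\omega_2)$. Then $|U\setminus\cG|\ll P^{O(1)-k}$. Let $1\le r\le j$, and let $\psi_1,\dots,\psi_r$ be smooth functions with $\psi_l\ll\omega$. If $u$ of them have integral zero, then
\[ \int_\cG W\sum_T\prod_{l\le r}\psi_l(F(\bx_l))\d\bmu\ll P^{r+O(1)}\bigl(YP^{O(1)-k}\bigr)^u\prod_{l\le r}\|\psi_l\|_1+\lambda^jP^{O(1)-k}, \]
where $T$ runs over all $r$-tuples.
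\end{prop}

\begin{proof}
Unless stated otherwise, all total weights are formed with $\omega$. We first show that
\begin{equation}\label{knotZ}
\int_{S\le2K}\Xi Z_r\ll\lambda^rP^{O(1)-k}\qquad(0\le r\le j).
\end{equation}
Given a transversal $r$-tuple and a knot, append the missing points of the knot one at a time, stopping as soon as the tuple is critical. This happens after at most $m$ steps, possibly none. Summing over the unused points gives $\Xi Z_r\ll(1+S)^m(C_r+\dots+C_{r+m})$, where $C_0=0$. Now \eqref{knotZ} follows from Lemma \ref{critical}.

Next we show that
\begin{equation}\label{offG}
\int_{U\setminus\cG}Z_r\ll\lambda^rP^{O(1)-k}\qquad(0\le r\le j).
\end{equation}
The case $r=0$ is the first assertion of the proposition. Appending a point to a transversal tuple gives a tuple that is transversal or critical. So where $S>K$ we have $Z_q\ll(Z_{q+1}+C_{q+1})/K$ for $q<j'$, and hence
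\[ Z_r\ll K^{r-j'}Z_{j'}+\sum_{r<q\le j'}K^{r-q}C_q. \]
The integral of this is acceptable by \eqref{volsum} and Lemma \ref{critical}, since $(\lambda/K)^{j'-j}\le P^{-k}$. As $\cG(\omega)\subset\cG$, on the rest of $U\setminus\cG$ we have $Z_r\le\Xi Z_r+K^{2j}C^*$. Now \eqref{knotZ} and Lemma \ref{critical} give \eqref{offG}.

Let $B_r$ be the total weight of the $r$-tuples with $\Delta<2\theta$. Such a tuple either contains a knot or has a critical initial segment without a knot. Thus
\begin{equation}\label{Br}
B_r\ll\Xi(1+S)^{r-1}+C^*(1+S)^r.
\end{equation}
Expanding $S^j$ gives $S^j\le Z_j+B_j+O((1+S)^{j-1})$. These two bounds show that $(1+S)^j\ll1+Z_j$ on $\cG(\omega)$. Applying this conclusion to $\omega_1$ and $\omega_2$ separately, we find that it holds for $\omega$ throughout $\cG$. By \eqref{Br}, \eqref{knotZ} and Lemma \ref{critical}, we deduce that
\begin{equation}\label{onG}
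\int_\cG B_r\ll\int_\cG\bigl(\Xi(1+Z_j)+K^jC^*\bigr)\ll\lambda^jP^{O(1)-k}.
\end{equation}

Let $\chi:\bR\to[0,1]$ be smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on $[4,\infty)$. By \eqref{offG} and \eqref{onG}, the integral in the proposition is
\begin{equation}\label{smooth}
\sum_T\int_UW\chi(\Delta(T)^2/\theta^2)\prod_{l\le r}\psi_l(F(\bx_l))\d\bmu+O(\lambda^jP^{O(1)-k}).
\end{equation}
Fix $T$. The columns of $-k^{-1}(2P)^{1-k}V^{\mathsf T}(VV^{\mathsf T})^{-1}$ define vector fields $\partial_1,\dots,\partial_r$ such that $\partial_lF(\bx_{l'})$ is $1$ if $l=l'$ and $0$ otherwise. If $\psi_l$ has integral zero, then it has a primitive $\Psi_l$, supported in the same interval as $\omega$, with $\|\Psi_l\|_1\ll Y\|\psi_l\|_1$.

Integrate by parts along $\partial_l$ for each of the $u$ such indices. The factors with other indices are constant along $\partial_l$, so derivatives fall only on $W$, on the cutoff, and on the coefficients of the vector fields. These coefficients are $P^{1-k}\Delta^{-2}$ times polynomials in the entries of $V$, and each differentiation costs at most $O(\theta^{-2})$. Each step therefore replaces $\psi_l$ by $\Psi_l$ and introduces a factor $O(\theta^{-4}P^{1-k})$. Estimating the resulting sum in \eqref{smooth} by \eqref{volsum} completes the proof.
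\end{proof}

\section{The last variable}\label{last}

We now prove Theorem \ref{solve}. It suffices to treat a fixed $\eta$ and a fixed $\cU$. Write the $k+2$ shifts as $(\bmu,\nu)\in\cU^n\times\cU$, and put
\[ H=P^{k/2},\qquad L=P^{k/3},\qquad I=[(P/3)^k,P^k],\qquad I_0=[(P/2)^k,P^k]. \]
The intervals $I_0$ cover all large targets as $P$ varies. Fix a smooth function $w\ge0$, supported in $[-\eta/2,\eta/2]$ and equal to $1$ near $0$. Define $w_h(z)=h^{-1}w(z/h)$ and
\[ A_h(\tau)=\sum_{\bx\in\cX}w_h(F(\bx)-\tau),\qquad E=\{\tau\in I:A_1(\tau)=0\}. \]
The set $E$ depends only on $\bmu$. It contains the targets in $I$ that the first $k+1$ variables miss by more than $\eta/2$.

\begin{lemma}\label{coarse}
Typically $P^{1-\eps}\ll A_H(\tau)\ll P$ for all $\tau\in I$.
\end{lemma}

\begin{proof}
Let $h=P^{k-1/4}$. Fixing all variables but one shows that $A_h\ll P$. For a lower bound, choose $x_2,\dots,x_n$ freely among the primes in $(P/4,3P/10]$. Then $w_h(F(\bx)-\tau)=1/h$ for all $x_1$ in a subinterval of $(P/4,P]$ of length $\gg P^{3/4}$. This contains $\gg P^{3/4}/\log P$ primes \cite{Hux}, so $A_h(\tau)\gg P^{1-\eps}$. For all $\tau$,
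\[ |A_H(\tau)-A_h(\tau)|\le\int_\bR|\widehat w(\alpha H)-\widehat w(\alpha h)|\prod_{i\le n}|f(\alpha,\mu_i)|\d\alpha. \]
The first factor is $O(\min(1,|\alpha|h))$ and has $L^1$ norm $O(1/H)$. By Lemma \ref{primes}, the range $|\alpha|\le P^{2-k}$ contributes $O(P^{3/4+\eps}+P^{3-cn+\eps})$. The contribution of the remaining range has mean $O(P^{n/2+\eps}/H)=O(P^{1/2+\eps})$.
\end{proof}

Let $\Omega\subset\cU^n$ be the set on which the conclusion of Lemma \ref{coarse} holds. Put $\psi=w-w_H$, which has integral zero, and $g=A_1-A_H$. Then
\begin{equation}\label{neg}
-g(\tau)\gg P^{1-\eps}\qquad(\bmu\in\Omega,\ \tau\in E).
\end{equation}

We use the last variable in two ranges. When it is small, its power varies slowly with $\nu$. Let $\mathcal Y$ be the set of primes in $(\frac12P^{2/3},P^{2/3}]$, and put
\[ B(\nu)=\{\tau\in I_0:\ \tau-(y-\nu)^k\in E\text{ for all }y\in\mathcal Y\}. \]

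\begin{lemma}\label{static}
For each $\nu\in\cU$ we have $\int_\Omega|B(\nu)|\d\bmu\ll P^{k/5+O(1)}$.
\end{lemma}

\begin{proof}
Fix $\tau\in I_0$, and put
\[ \phi(z)=\sum_{y\in\mathcal Y}\psi(z+(y-\nu)^k-\tau),\qquad\omega(z)=\sum_{y\in\mathcal Y}(w+w_H)(z+(y-\nu)^k-\tau). \]
The translates of $w$ have disjoint supports, so $\omega\ll1$. Thus $\omega$ is a $(P^{2k/3},\lambda)$-weight with $\lambda=P^{5/3}$. Let $\Gamma=\sum_{\bx\in\cX}\phi(F(\bx))$.

Expand $\Gamma^j$, grouping the terms according to which of the $j$ points coincide. A partition with $r$ blocks gives a sum as in Proposition \ref{moment}, in which each $\psi_l$ is a power of $\phi$. If $u$ blocks are singletons, then $r\le(j+u)/2$, and $u$ of the $\psi_l$ have integral zero. Take $\omega_1=\omega$ and $\omega_2=0$. Since $\lambda^{j/2}=P^{4k/5+O(1)}$, we obtain
\[ \int_{\cG(\omega)}W\Gamma^j\d\bmu\ll\lambda^{j/2}P^{O(1)}+\lambda^jP^{O(1)-k}\ll\lambda^{j/2}P^{O(1)}. \]
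If $\bmu\in\Omega$ and $\tau\in B(\nu)$, then $|\Gamma|\gg\lambda P^{-\eps}$ by \eqref{neg}. As $j$ is even, such $\bmu$ have measure
\[ \ll\lambda^{-j/2}P^{O(1)}+|U\setminus\cG(\omega)|\ll P^{O(1)-4k/5}. \]
Integrating over $\tau$ proves the lemma.
\end{proof}

When the last variable is large, varying $\nu$ slides $E$ rapidly past the target. To exploit this we need to know how $E$ is distributed. Divide $I$ into intervals of length between $L$ and $2L$, which we call \emph{windows}.

\begin{lemma}\label{split}
Typically $E=E_1\cup E_2$, where $|E_2|\le P^{0.43k}$, and $|E_1\cap J|\le LP^{1-t}$ for every window $J$.
\end{lemma}

\begin{proof}
Put $\omega_\tau(z)=(w+w_H)(z-\tau)$ and $\cG_\tau=\cG(\omega_\tau)$. For $1\le q\le2t$, write
\[ \psi^q=c_qw_H+\psi_q,\qquad\int_\bR\psi_q=0. \]
Then $c_1=0$, $c_q\ll1$ and $\psi_q\ll w+w_H$. We have
\[ g(\tau)^{2t}=\sum_\pi\ \sum_{(\bx_b)}\ \prod_{b\in\pi}\psi^{|b|}(F(\bx_b)-\tau), \]
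where $\pi$ runs over the partitions of $\{1,\dots,2t\}$ and the points $\bx_b\in\cX$ are distinct. Let $M(\tau)$ be the same expression with each $\psi^{|b|}$ replaced by $c_{|b|}w_H$, and put $\Phi=g^{2t}-M$. Only partitions without singletons contribute to $M$, so
\begin{equation}\label{Mbound}
M(\tau)\ll(1+A_H(\tau))^t\ll P^t\qquad(\bmu\in\Omega,\ \tau\in I).
\end{equation}

We claim that if $\tau$ and $\tau'$ lie in the same window, then
\begin{equation}\label{cov}
\int_{\cG_\tau\cap\cG_{\tau'}}W\Phi(\tau)\Phi(\tau')\d\bmu\ll P^{2t+O(1)}\bigl(H^{-1}+1_{|\tau-\tau'|\le\eta}\bigr).
\end{equation}
The function $\Phi(\tau)$ is a sum of $O_k(1)$ sums over distinct points $\bx_b$. In each of them, every block carries either $\psi_{|b|}$ or $c_{|b|}w_H$. At least one block carries the former, and every singleton does. Multiply two such sums, and group the terms according to which points of the first equal which points of the second. Each coincidence merges two factors into their product.

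Apply Proposition \ref{moment} to the $(H,P)$-weight $\omega_\tau+\omega_{\tau'}$. The final error term there is $P^{4t-k+O(1)}\ll P^{2t+O(1)}/H$. Let $r$ be the number of distinct points, and let $u$ be the number of unmerged factors $\psi_{|b|}$. Apart from the unmerged singletons, every point accounts for at least two of the $4t$ indices. Hence $r\le2t+u/2$. If $u\ge1$, the first term in the proposition is
\[ \ll P^{2t+u/2+O(1)}\bigl(P^{O(1)}/H\bigr)^u\ll P^{2t+O(1)}/H. \]
If $u=0$, then some factor is merged. Its $L^1$ norm is $\ll\int\omega_\tau\omega_{\tau'}\ll H^{-1}+1_{|\tau-\tau'|\le\eta}$. This proves \eqref{cov}.

For a window $J$, put $\Phi_J(\bmu)=\int_J1_{\cG_\tau}(\bmu)\Phi(\tau)\d\tau$. Since $L\le H$, it follows from \eqref{cov} that
\begin{equation}\label{var}
\int_\Omega\Phi_J^2\d\bmu\ll LP^{2t+O(1)}.
\end{equation}
For $\bmu\in\Omega$, let $E'=\{\tau\in E:\bmu\in\cG_\tau\}$. Call $J$ \emph{heavy} if $|E'\cap J|>LP^{1-t}$. Let $E_1$ be the part of $E'$ outside the heavy windows, and put $E_2=E\setminus E_1$. If $J$ is heavy, then \eqref{neg} and \eqref{Mbound} give
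\[ \Phi_J\gg|E'\cap J|P^{2t-\eps}\gg LP^t, \]
whence $|E'\cap J|\ll L^{-1}P^{\eps-3t}\Phi_J^2$. There are $O(P^{2k/3})$ windows. By \eqref{var} and the bound $|U\setminus\cG_\tau|\ll P^{O(1)-k}$, we conclude that
\[ \int_\Omega|E_2|\d\bmu\ll P^{2k/3-t+O(1)}. \]
As $2/3-0.24<0.43$, the lemma follows from Markov's inequality.
\end{proof}

We can now finish the proof of Theorem \ref{solve}. Divide $\cU$ into intervals of length $\asymp P^{-2k/3}$, and choose a point $\nu'$ in each. Typically the conclusion of Lemma \ref{split} holds and, by Lemma \ref{static},
\begin{equation}\label{Bsum}
\sum_{\nu'}|B(\nu')|\ll P^{2k/3+k/5+O(1)}.
\end{equation}
Fix such a $\bmu$, and fix two distinct primes $y_1,y_2\in(P/8,P/4]$. Let $\mathcal M$ be the set of $(\tau,\nu)\in I_0\times\cU$ such that
\[ |F(\bx)+(y-\nu)^k-\tau|\ge3\eta/4 \]
for all $\bx\in\cX$ and all $y\in\mathcal Y\cup\{y_1,y_2\}$.

Let $(\tau,\nu)\in\mathcal M$, and let $\nu'$ be the chosen point in the interval containing $\nu$. For $y\in\mathcal Y$ we have $(y-\nu)^k-(y-\nu')^k\ll P^{-2/3}$, so $\tau\in B(\nu')$. Moreover, both numbers $\tau-(y_i-\nu)^k$ lie in $E$. By Lemma \ref{square}, the pairs $(\tau,\nu)$ for which both lie in $E_2$ have measure
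\[ \ll P^{2-k+\eps}|E_2|^2\ll P^{-k/10}. \]

For the remaining pairs, $\tau-(y_i-\nu)^k\in E_1$ for some $i$. Fix $\tau$ and let $\nu$ run through one of our intervals. The number $\tau-(y_i-\nu)^k$ moves at speed $\asymp P^{k-1}$ through a distance $O(L/P)$, so it meets boundedly many windows. It therefore lies in $E_1$ for a set of $\nu$ of measure $O(LP^{2-t-k})$. With \eqref{Bsum}, this gives
\[ |\mathcal M|\ll P^{-k/10}+P^{k/5-t+O(1)}\ll P^{O(1)-k/25}. \]

Suppose that, for the shifts $(\bmu,\nu)$, the inequality \eqref{main} has no solution in primes $x_i>\mu_i$ for some $\tau\in I_0$. Then the section of $\mathcal M$ at $\nu$ contains an interval of length $\eta/4$. Such $\nu$ therefore have measure $O(P^{-1})$. Thus \eqref{main} is typically soluble in primes for all $\tau\in I_0$, and Theorem \ref{solve} follows from the Borel--Cantelli lemma.

\end{document}
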